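\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{theorem}{Theorem}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\sigmat}{\widetilde{\Sigma}}
\newcommand{\zero}{^{\circ}}
\newcommand{\halmos}{\hfill $\Box$ \medskip}
\newcommand{\proof}{\noindent \textbf{Proof.~}}

\title{A short proof of the vanishing theorem for intrinsic
logarithmic pseudo-volume forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dedieu proved that the intrinsic pseudo-volume form $\Phi_{X,D}$
vanishes on the log-$K$-trivial pairs that come from anticanonical
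divisors of rationally connected varieties, extending a theorem of
Voisin. We give a short proof of this result. It starts from the
definition of $\Phi_{X,D}$, and uses only very free rational curves,
Lagrange interpolation, and residues on $\P^1$. The same argument
shows that $\Phi_{X,D}$ vanishes on every smooth projective
log-$K$-trivial pair whose boundary is a non-zero reduced normal
crossing divisor.
\end{abstract}

\section*{Introduction}

The Kobayashi-Eisenman pseudo-volume form $\Psi_X$ of an
$n$-dimensional complex manifold $X$ records how large the Jacobian of
a holomorphic map from the unit polydisk $\D^n$ to $X$ can be. On a
compact curve, it vanishes exactly when the genus is $0$ or $1$.
Kobayashi conjectured that it vanishes generically on all projective
manifolds which are not of general type (\cite{kobayashi}).
Counterexamples have recently been announced by Wu and Zhou
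(\cite{WZ}). They are blow-ups of abelian varieties, and thus do not
concern the case where $K_X$ is trivial.

To approach that case, Voisin introduced in \cite{voisin} a smaller
pseudo-volume form $\Phi_{X,an}$, for which certain multivalued maps,
the $K$-correspondences, are allowed. She proved in particular that it
vanishes on smooth anticanonical hypersurfaces of rationally connected
varieties. Dedieu then defined a form $\Phi_{X,D}$ for logarithmic
pairs, with $\Phi_{X,0}=\Phi_{X,an}$. The main result of his paper
\cite{dedieu} is the following.

\begin{theorem}[Dedieu]\label{main}
Let $X$ and $X'$ be reduced hypersurfaces of a smooth rationally
connected variety $Y$, with $X+X' \in |-K_Y|$. Suppose that $X$ is
smooth, and that $D:=X\cap X'$ is a reduced normal crossing divisor of
$X$, possibly zero. Then $\Phi_{X,D}=0$ at every point of $X$.
\end{theorem}

By adjunction, $K_X(D)$ has a nowhere vanishing section $\eta$. The
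proofs in \cite{voisin} and \cite{dedieu} produce a self-correspondence
of $X$ which multiplies $\eta$ by a constant. For this, Voisin's idea is
to use rational curves of $Y$ which meet $X$ at two points with
different multiplicities, while their other intersections with the
anticanonical divisor are confined to a hypersurface $W$ of that
divisor. We keep this idea, and replace each of the three arguments
which lead from it to the theorem. (Section numbers of \cite{dedieu}
are those of the arXiv version.)

First, the vanishing is deduced in \cite[1.2, 2.3, 4.1]{dedieu} from a
composition law for log-$K$-correspondences, a volume decreasing
theorem, and the semi-continuity of $\Phi_{X,D}$. We use none of these.
We let the order of contact $m$ tend to infinity, and restrict the
correspondences to a fixed finite atlas of $X$. The definition then
gives $\Phi_{X,D} \leqslant Cm^{-2}|\eta|^2$ directly.

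Second, the construction in \cite[4.2]{dedieu} rests on the assertion
that a generic $W$ imposes infinitesimally independent conditions. We
write down suitable conditions from the splitting of a vector bundle on
$\P^1$. Their independence is Lagrange interpolation, which shows at the
same time that the correspondence dominates $X$.

Third, the action on $\eta$ is computed in \cite[4.3]{dedieu} with
Mumford pull-backs, a push-forward to $\H^1(Y,K_Y)$, and a comparison
of trace maps with integration along fibers. This is the longest part
of that proof. Here it is replaced by the fact that a rational $1$-form
on $\P^1$, with simple poles at $0$ and $\infty$ and no other pole, is a
multiple of $dt/t$. Such a use of residues is classical in connection
with Abel's theorem (see \cite{griffiths}).

\medskip
The same construction can be carried out on $X$ itself. It shows that
the ambient variety $Y$ is needed only when $D=0$. We have not found
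this statement in the literature.

\begin{theorem}\label{boundary}
Let $X$ be a smooth projective variety, and $D\in|-K_X|$ a non-zero
reduced normal crossing divisor. Then $\Phi_{X,D}=0$.
\end{theorem}

Section \ref{defs} recalls the definitions. Theorem \ref{main} is proved
in paragraphs \ref{reduction} to \ref{realization}. Theorem
\ref{boundary}, which plays no part in that proof, is obtained in
paragraph \ref{nonzero}.

Varieties are complex and irreducible, and rationally connected
varieties are projective, as usual. We write $n=\dim X \geqslant 1$. A
disconnected hypersurface $X$ is treated one component at a time, by
moving the other components into $X'$.

\section{Pseudo-volume forms and rational curves}\label{defs}

In this section, we recall the definition of $\Phi_{X,D}$ from
\cite{dedieu}, and state the standard facts on which the proof of
theorem \ref{main} relies.

\subsection{The pseudo-volume form of a logarithmic pair}

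For an $n$-form $\alpha$, we write
$|\alpha|^2=2^{-n}i^{n^2}\alpha\wedge\overline{\alpha}$. For
$0\leqslant k\leqslant n$, let $\Delta_k\subset\D^n$ be the divisor
$z_{n-k+1}\cdots z_n=0$. The Poincar\'e volume form of
$(\D^n,\Delta_k)$ is $\kappa_{n,k}=c_k|\varepsilon_k|^2$, where
$$
\varepsilon_k=\frac{dz_1\wedge\cdots\wedge dz_n}{z_{n-k+1}\cdots z_n},
\qquad
c_k=\prod_{j\leqslant n-k}\frac{1}{(1-|z_j|^2)^2}
\prod_{j>n-k}\frac{1}{(\log|z_j|^2)^2}.
$$
The function $c_k$, extended by $0$ along $\Delta_k$, is continuous on
$\D^n$. Thus $\kappa_{n,k}$ is a continuous pseudo-metric on the dual of
$K_{\D^n}(\Delta_k)$.

\begin{defi}\label{defphi}
Let $D$ be a reduced normal crossing divisor on an $n$-dimensional
complex manifold $X$. Let $\Sigma\subset\D^n\times X$ be a reduced
closed analytic subset of pure dimension $n$, let $\sigmat$ be a
desingularization, and call $f:\sigmat\to\D^n$ and $g:\sigmat\to X$ the
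projections. One says that $\Sigma$ is a log-$K$-correspondence from
$(\D^n,\Delta_k)$ to $(X,D)$ if\\
(i) $f$ and $g$ have generic rank $n$ on every component;\\
(ii) $f$ is proper;\\
(iii) the ramification divisors satisfy
$R_f-f^*\Delta_k\leqslant R_g-g^*D$.

It is unramified at $\sigma\in\sigmat$ if equality holds in (iii) near
$\sigma$. In that case $(f^*\kappa_{n,k})_\sigma$ defines a
pseudo-metric on the dual of $K_X(D)$ at the point $g(\sigma)$. The
value of $\Phi_{X,D}$ at $x$ is the infimum of these pseudo-metrics,
over all $k$, all $\Sigma$, and all unramified points $\sigma$ with
$g(\sigma)=x$.
\end{defi}

Suppose that $K_X(D)$ has a nowhere vanishing section $\eta$. The forms
$f^*\varepsilon_k$ and $g^*\eta$ have divisors $R_f-f^*\Delta_k$ and
$R_g-g^*D$. So (iii) says that the function
$h=g^*\eta/f^*\varepsilon_k$ is holomorphic, and the unramified points
are those where $h\neq0$. At such a point, the definition gives
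\begin{equation}\label{test}
\Phi_{X,D}\leqslant\frac{c_k(f(\sigma))}{|h(\sigma)|^2}\,|\eta|^2
\quad\mbox{at } g(\sigma).
\end{equation}
This is the only property of $\Phi_{X,D}$ that we use.

\subsection{Standard facts on rational curves}

Let $Y$ be a smooth projective variety.

\smallskip\noindent
(A) The scheme $\Mor(\P^1,Y)$ has quasi-projective components. Its
tangent space at $u$ is $\H^0(u^*T_Y)$, and it is smooth at $u$ if
$\H^1(u^*T_Y)=0$ (\cite[II.1]{kollar}).

\smallskip\noindent
(B) If $Y$ is rationally connected, then for every $y\in Y$ there is a
morphism $u:\P^1\to Y$ with $u(0)=y$ and $u^*T_Y$ ample (\cite{KMM},
\cite[IV.3.9]{kollar}).

\smallskip\noindent
(C) Every vector bundle on $\P^1$ is a direct sum $\bigoplus\O(a_j)$
(Grothendieck). In particular, if its global sections generate it at
one point, then all $a_j$ are non-negative, so that it is globally
generated and its $\H^1$ vanishes.

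\section{Dilating correspondences on log-$K$-trivial pairs}

In this section, we first reduce theorem \ref{main} to the existence of
correspondences which multiply $\eta$ by large constants. We then find
one rational curve with a high order of contact with $X$, and obtain the
correspondences by deforming it.

\subsection{Dilations and the vanishing of $\Phi_{X,D}$}
\label{reduction}

Let $X$ be a smooth projective variety, $D\in|-K_X|$ a reduced normal
crossing divisor, and $\eta$ a nowhere vanishing section of $K_X(D)$. By
a \emph{dilation of ratio} $\lambda\in\C^*$, we mean a smooth
$n$-dimensional algebraic variety $S$, not necessarily complete, with two
dominant morphisms $f,g:S\to X$ such that $g^*\eta=\lambda f^*\eta$.

\begin{prop}\label{vanishing}
If $(X,D)$ has dilations with $|\lambda|$ arbitrarily large, then
$\Phi_{X,D}=0$.
\end{prop}

\proof
Fix finitely many charts $(U_j,D\cap U_j)\cong(\D^n,\Delta_{k_j})$, and
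compact subsets $A_j\subset U_j$ which cover $X$. On $U_j$ we have
$\eta=e_j\varepsilon_{k_j}$, with $e_j$ holomorphic and nowhere zero.
Choose a constant $C$ such that $c_{k_j}/|e_j|^2\leqslant C$ on $A_j$
for all $j$.

Given a dilation of ratio $\lambda$, let $\Sigma\subset X\times X$ be the
Zariski closure of the image of $S$, and $\sigmat$ a desingularization.
Its two projections to $X$, which we still call $f$ and $g$, are proper,
surjective and generically finite. The identity
$g^*\eta=\lambda f^*\eta$ holds on $\sigmat$, because $S\to\Sigma$ is
generically \'etale.

Let $x\in X$. Pick $\sigma\in\sigmat$ with $g(\sigma)=x$, and $j$ with
$f(\sigma)\in A_j$. The analytic set $\Sigma\cap(U_j\times X)$ satisfies
(i) and (ii) of definition \ref{defphi}, and its function
$h=\lambda\cdot(e_j\circ f)$ is holomorphic and nowhere zero. By
(\ref{test}), we have $\Phi_{X,D}\leqslant C|\lambda|^{-2}|\eta|^2$ at
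$x$. Since $C$ does not depend on the dilation, the result follows.
\halmos

Theorem \ref{main} is therefore a consequence of the following
statement, which we prove in the next two paragraphs.

\begin{theo}\label{existence}
A pair $(X,D)$ as in theorem \ref{main} has a dilation of ratio $-m$ for
every integer $m\geqslant1$.
\end{theo}

\subsection{Construction of a rational curve with prescribed contact}
\label{curves}

Let $Y$ be a smooth projective variety of dimension $n+1$, and
$B\in|-K_Y|$ a reduced divisor, with smooth locus $B\zero$. The letter
$\rho$ denotes a local equation of $B$, and $t$ is the affine coordinate
on $\P^1$.

\begin{defi}\label{mcurve}
Let $m\geqslant1$. An $m$-curve is a morphism $u:\P^1\to Y$, with image
not contained in $B$, which has the following properties.\\
(a) The points $u(0)$ and $u(\infty)$ lie in $B\zero$, and
$$u^*B=m\{0\}+\{\infty\}+\{t_1\}+\cdots+\{t_r\},$$
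where $r\geqslant0$ and the $t_i$ are distinct points of $\C^*$.\\
(b) The restriction of $u$ to $\C^*$ is an immersion.\\
(c) The following locally free subsheaf of $u^*T_Y$ is globally
generated:
$$E=\{s\in u^*T_Y \ :\ d\rho(s)\mbox{ vanishes on the divisor }
m\{0\}+\{\infty\}\}.$$
\end{defi}

By (a), the sheaf $E$ does not depend on the choice of local equations,
and $u$ meets $B$ transversally at each $t_i$, at a point of $B\zero$.
The quotient $u^*T_Y/E$ has length $m+1$. Since $B$ is anticanonical,
$u^*T_Y$ has degree $m+1+r$, and so
\begin{equation}\label{degree}
\deg E=r.
\end{equation}

\begin{lem}\label{onecurve}
Suppose that $Y$ is rationally connected and $n\geqslant1$. For every
$x\in B\zero$ and every $m\geqslant1$, there is an $m$-curve with
$u(0)=u(\infty)=x$.
\end{lem}

\proof
By (B), choose $u_0$ with $u_0(0)=x$ and $u_0^*T_Y$ ample. Put
$$u_1(t)=u_0\left(\frac{t^m}{1+t^{m+4}}\right),
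\qquad Z=(m+1)\{0\}+2\{\infty\}.$$
The summands of $u_1^*T_Y$ have degree at least $m+4>\deg Z$. So $u_1$
belongs to the open subset $M\subset\Mor(\P^1,Y)$ where $u^*T_Y(-Z)$ is
ample, which is smooth by (A). The map $u\mapsto u|_Z$ goes from $M$ to
the manifold of pairs formed by an $m$-jet at $0$ and a $1$-jet at
$\infty$. Its differential $\H^0(u^*T_Y)\to\H^0(u^*T_Y|_Z)$ is onto, so
it has open image and smooth fibers.

The function $\rho\circ u_1$ vanishes to order at least $m$ at $0$, and
at least $1$ at $\infty$. Taking $\rho$ as one of the local coordinates
at $x$, we can make these orders exactly $m$ and $1$ by an arbitrarily
small change of the two jets, keeping their base point $x$. The fiber of
$M$ over the new pair of jets is non-empty; let $P$ be one of its
components. Its tangent space at $u$ is $\H^0(u^*T_Y(-Z))$. The sections
of an ample bundle on $\P^1$ have arbitrary $1$-jets at any given point,
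so the map to the total space of the tangent bundle
$$P\times\C^*\longrightarrow T_Y,\qquad (u,t)\longmapsto(u(t),u'(t))$$
is a submersion.

Let $Q\subset T_Y$ be the union of the zero section and of the set of
pairs $(y,\xi)$ with $\rho(y)=d\rho_y(\xi)=0$. It has codimension at
least $2$, because $\dim Y\geqslant2$ and $B$ is reduced. Its inverse
image in $P\times\C^*$ thus has dimension less than $\dim P$. So for
general $u\in P$, no point of $\{u\}\times\C^*$ is mapped to $Q$. This
gives (a) and (b). Finally, $E$ contains the ample bundle $u^*T_Y(-Z)$,
which has the same rank, so (c) follows from (C).
\halmos

\subsection{From rational curves to dilations}\label{realization}

We keep the notations of paragraph \ref{curves}, and do not assume that
$Y$ is rationally connected. Let $\Omega$ be a rational $(n+1)$-form on
$Y$ with divisor $-B$. Near a point of $B\zero$, we can write
$\Omega=\frac{d\rho}{\rho}\wedge\beta$ with $\beta$ holomorphic. The
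residue $\omega=\beta|_{B\zero}$ is a nowhere vanishing $n$-form on
$B\zero$.

\begin{prop}\label{family}
Every $m$-curve $u$ belongs to a family $F:\P^1\times S\to Y$, with $S$
a smooth $n$-dimensional variety, such that $f=F(0,\cdot)$ and
$g=F(\infty,\cdot)$ are \'etale morphisms $S\to B\zero$, and
$$F^*\Omega=m\,\frac{dt}{t}\wedge f^*\omega,
\qquad g^*\omega=-m\,f^*\omega.$$
\end{prop}

\proof
\emph{Deformations of $u$.}
Let $V$ be the scheme of tuples
$(v,\tau_1,\ldots,\tau_r)\in\Mor(\P^1,Y)\times(\C^*)^r$ such that
$\rho\circ v$ vanishes on $m\{0\}+\{\infty\}$ and at each $\tau_i$. We
denote the point $(u,t_1,\ldots,t_r)$ simply by $u$, and freely replace
$V$ by a Zariski neighbourhood of it.

By (c), we have $\H^1(E)=0$. Hence $\H^1(u^*T_Y)=0$, and
$\H^0(u^*T_Y)\to u^*T_Y/E\cong\C^{m+1}$ is onto. This last map is the
differential of the $m+1$ equations imposed at $0$ and $\infty$. The
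other $r$ equations determine the $\tau_i$ as implicit functions of $v$,
since the $t_i$ are simple zeros of $\rho\circ u$. So $V$ is smooth,
with tangent space $\H^0(E)$ at $u$. For degree reasons we have
\begin{equation}\label{divisor}
v^*B=m\{0\}+\{\infty\}+\{\tau_1\}+\cdots+\{\tau_r\}
\end{equation}
on $V$. Let $f,g,p_1,\ldots,p_r:V\to B\zero$ be the morphisms given by
the values of $v$ at $0,\infty,\tau_1,\ldots,\tau_r$.

\smallskip
\emph{The differentials of $f$ and $p_i$.}
Let $\theta=du(t\,\partial/\partial t)$. The function
$d\rho(\theta)=t(\rho\circ u)'$ vanishes to order exactly $m$ at $0$,
and exactly $1$ at $\infty$. So $\theta$ is a section of $E$, and as
such it does not vanish at $0$ or $\infty$. By (b), it vanishes nowhere.
Thus $N=E/\O\theta$ is a globally generated vector bundle of rank $n$.
By (C) and (\ref{degree}),
$$N=\O(a_1)\oplus\cdots\oplus\O(a_n),\qquad
a_j\geqslant0,\qquad a_1+\cdots+a_n=r.$$
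The map $\H^0(E)\to\H^0(N)$ is onto, because $\H^1(\O)=0$.

The value at $0$ of a local section of $E$, seen as a tangent vector to
$Y$, is an arbitrary element of $T_{B,u(0)}$, and it is zero for
$\theta$. As $N$ has rank $n$, this identifies $N|_0$ with $T_{B,u(0)}$.
By transversality, we also have
$N|_{t_i}=T_{Y,u(t_i)}/\C u'(t_i)\cong T_{B,u(t_i)}$. Now for
$s\in\H^0(E)$,
$$df(s)=s(0),\qquad dp_i(s)=s(t_i)+d\tau_i(s)\,u'(t_i).$$
So $df(s)$ and $dp_i(s)$ are the values at $0$ and $t_i$ of the image of
$s$ in $\H^0(N)$.

\smallskip
\emph{The choice of $S$.}
Distribute the $r$ points $t_i$ among the summands of $N$, giving $a_j$
of them to the $j$-th summand. Let $\ell_i:N|_{t_i}\to\C$ be the
coordinate along the summand which has received $t_i$. A section of
$\O(a_j)$ can be given arbitrary values at $a_j+1$ distinct points.
Therefore the map
$$\H^0(N)\longrightarrow N|_0\oplus\C^r,\qquad
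s\longmapsto\big(s(0),\ell_1(s(t_1)),\ldots,\ell_r(s(t_r))\big)$$
is onto. Choose a regular function $w_i$ near $u(t_i)$ on $B\zero$,
with value $0$ and differential $\ell_i$ at this point. We have shown
that
$$(f,\,w_1\circ p_1,\ldots,w_r\circ p_r):
V\longrightarrow B\zero\times\C^r$$
is a submersion at $u$. Hence the common zero locus of the
$w_i\circ p_i$ is smooth at $u$, and $f$ is a submersion on it there. In
this locus, choose a smooth locally closed $n$-dimensional subvariety
$S$ through $u$ on which $f$ is \'etale. Since $p_i(S)$ lies in the
hypersurface $w_i=0$, we have $p_i^*\omega=0$ on $S$.

\smallskip
\emph{Residues.}
Let $F:\P^1\times S\to Y$ be the evaluation map, and write
$F^*\Omega=R\,dt\wedge f^*\omega$, with $R$ a rational function. By
(\ref{divisor}), $F^*B$ is supported on the disjoint sections $t=0$,
$t=\infty$ and $t=\tau_i$. If one of them has local equation $\zeta$ and
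multiplicity $\mu$, then $F^*\rho$ is $\zeta^\mu$ times a unit, so that
$$F^*\Omega=\mu\,\frac{d\zeta}{\zeta}\wedge F^*\beta
+\mbox{(a holomorphic form)}.$$
Thus $F^*\Omega$ has at most simple poles along these sections, with
residues $mf^*\omega$, $g^*\omega$ and $p_i^*\omega=0$ respectively. On
each fiber $\P^1$, the form $R\,dt$ is therefore regular on $\C^*$, has
at most simple poles at $0$ and $\infty$, and has residue $m$ at $0$. It
must be $m\,dt/t$. Taking the residue at $\infty$ gives
$g^*\omega=-mf^*\omega$, which also shows that $g$ is \'etale.
\halmos

\noindent\textbf{Proof of theorem \ref{existence}.}
The divisor $B=X+X'$ is reduced, and $X\setminus D$ is a connected
component of $B\zero$. By adjunction, the restriction of $\omega$ to
this component extends to a nowhere vanishing section $\eta$ of
$K_X(D)$. Apply lemma \ref{onecurve} at a point $x\in X\setminus D$, and
then proposition \ref{family}. Since $S$ is connected, $f$ and $g$ take
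their values in $X\setminus D$. They are dominant, and
$g^*\eta=-mf^*\eta$.
\halmos

Together with proposition \ref{vanishing}, this proves theorem
\ref{main}.

\subsection{Pairs with non-zero boundary}\label{nonzero}

We now apply proposition \ref{family} with $(X,D,\eta)$ in place of
$(Y,B,\Omega)$. The power maps of $\C^*$ will play the role that
multiplication by an integer plays in \cite{voisin} for varieties
covered by abelian varieties.

We need two more classical results. A smooth projective variety $X$
covered by curves of negative $K_X$-degree is uniruled (\cite{MM}). On a
smooth projective uniruled $X$, there is a morphism $u:\P^1\to X$ with
$u^*T_X\cong\O(2)\oplus\O(1)^{p}\oplus\O^{n-1-p}$ for some
$p\geqslant0$ (\cite[IV.2.9--2.10]{kollar}).

\medskip\noindent\textbf{Proof of theorem \ref{boundary}.}
Since $D\neq0$, complete intersections of very ample divisors give
curves of negative $K_X$-degree covering $X$. So there is a morphism $u$
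as above. It is an immersion, because a non-zero map $\O(2)\to u^*T_X$
vanishes nowhere. Let $P$ be a smooth irreducible neighbourhood of $u$
in $\Mor(\P^1,X)$, consisting of immersions along which $T_X$ is
globally generated. The evaluation map $P\times\P^1\to X$ is a
submersion, so it pulls $D$ back to a reduced divisor. After replacing
$u$ by a general member of $P$, the divisor $u^*D$ is thus reduced, of
degree $p+2$. Choose the coordinate $t$ so that it contains $0$ and
$\infty$.

Then $u$ satisfies (a) and (b) of definition \ref{mcurve} with $m=1$. By
transversality at $0$ and $\infty$, there is an exact sequence
$$0\to T_{\P^1}(-\{0\}-\{\infty\})\cong\O
\to E\to u^*T_X/T_{\P^1}\to0.$$
The quotient is globally generated and $\H^1(\O)=0$, so (c) holds as
well.

Proposition \ref{family} now gives a variety $S$ of dimension $n-1$ (a
point if $n=1$), and a morphism $F:\P^1\times S\to X$ with
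$F^*\eta=\frac{dt}{t}\wedge\alpha$, where $\alpha$ is a non-zero form of
top degree on $S$. In particular $F$ is dominant. For every integer
$q\geqslant1$, the morphism $G(t,v)=F(t^q,v)$ satisfies
$G^*\eta=qF^*\eta$. So $F$ and $G$ define a dilation of ratio $q$, and
proposition \ref{vanishing} applies.
\halmos

\end{document}
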